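\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\usepackage{fullpage}

\title{Crossing sequences are almost arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:\ }}
  {\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:\ }}
  {\hfill$\Box$\par\bigskip}

\newcommand\Sor{{\mathbb S}}
\newcommand\Non{{\mathbb N}}
\newcommand\Ftwo{{\mathbb F}_2}
\newcommand\eg{\mathop{\rm eg}}
\newcommand\ncr{\widetilde{cr}}

\begin{document}
\maketitle

\begin{abstract}
Let $cr_i(G)$ be the crossing number of a graph $G$ on the orientable surface
of genus~$i$. Archdeacon, Bonnington and \v{S}ir\'a\v{n} conjectured that every
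integer sequence $a_0>a_1>\dots>a_g=0$ has the form $cr_0(G),\dots,cr_g(G)$.
We prove that this holds up to a constant factor: there is always a graph $G$
of genus $g$ with $a_i\le cr_i(G)\le 10a_i$ for all~$i$. We also prove that it
holds exactly up to a shift: there are always $G$ and $k$ with
$cr_{k+i}(G)=a_i$ for all $i$. The second result is valid for nonorientable
surfaces as well.
\end{abstract}

\section{Introduction}

A nonplanar graph can be drawn in the plane at the price of some crossings, or
embedded in another surface at the price of some handles or crosscaps. Crossing
sequences describe how one price is traded for the other. Write $\Sor_i$ for
the sphere with $i$ handles and $\Non_i$ for the sphere with $i$ crosscaps. In
a \emph{drawing} of a graph, edges are simple curves whose interiors avoid the
vertices. Two edges have finitely many common interior points, all of them
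transversal crossings, and no three edges cross at one point. Let
$cr_\Sigma(G)$ be the least number of crossings in a drawing of $G$ on the
surface $\Sigma$, and abbreviate it to $cr_i(G)$ for $\Sigma=\Sor_i$ and to
$\ncr_i(G)$ for $\Sigma=\Non_i$. The sequences $(cr_0(G),cr_1(G),\dots,0)$ and
$(\ncr_0(G),\ncr_1(G),\dots,0)$, stopped at their first zero, are the
\emph{orientable} and the \emph{nonorientable crossing sequence} of~$G$.

One handle or crosscap suffices to remove any given crossing, so both sequences
are strictly decreasing. The basic question of the subject, which goes back to
\v{S}ir\'a\v{n} \cite{Sir}, is what else can be said about them. The following
answer was proposed in \cite{ABS}.

\begin{conjecture}[Archdeacon, Bonnington, and \v{S}ir\'a\v{n}]\label{conj}
Every sequence of integers $a_0>a_1>\dots>a_g=0$ is the orientable crossing
sequence of a graph, and the nonorientable crossing sequence of a graph.
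\end{conjecture}

The case $g=2$ was proved for nonorientable surfaces in \cite{ABS}, and for
orientable surfaces by DeVos, Mohar and \v{S}\'amal \cite{DMS}. For longer
sequences, the one general construction we know of in the literature is the
following. Here and below, $d_i=a_{i-1}-a_i$.

\begin{theorem}[\v{S}ir\'a\v{n} \cite{Sir}]\label{thm:convex}
If $a_0>\dots>a_g=0$ and $d_1\ge d_2\ge\dots\ge d_g$, then $(a_0,\dots,a_g)$
is an orientable crossing sequence.
\end{theorem}

Convexity is a severe restriction. It forces $a_{g-1}\le a_0/g$, so convex
sequences do not even approximate general ones to within a factor independent
of $g$. Our first theorem shows that crossing sequences do.

\begin{theorem}\label{thm:factor}
For all integers $a_0>a_1>\dots>a_g=0$ there is a simple graph $G$ of genus $g$
such that
$$
   a_i\le cr_i(G)\le 10\,a_i \qquad (0\le i\le g).
$$
\end{theorem}

This characterizes orientable crossing sequences up to an absolute constant
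factor. Our second theorem gives up no accuracy in the values, and moves the
indices instead.

\begin{theorem}\label{thm:shift}
For all integers $a_0>a_1>\dots>a_s=0$, where $s\ge1$, there are a simple graph
$G$ and integers $k,\tilde k\ge0$ such that
$$
   cr_{k+i}(G)=\ncr_{\tilde k+i}(G)=a_i \qquad (0\le i\le s).
$$
Moreover, $k$ and $\tilde k$ are $O\bigl((s\,a_0/\delta)^2\bigr)$, where
$\delta=\min_i d_i$.
\end{theorem}

Thus the final segments of crossing sequences, of either kind, are precisely
the strictly decreasing sequences that end in zero. In particular, strict
monotonicity is the only relation between consecutive terms that holds for all
graphs and at all positions. For any $N>s$, there are a graph and a surface on
which it needs $N$ crossings, such that each of the next $s$ handles saves a
single crossing and one more handle saves all the rest.

Neither theorem proves Conjecture~\ref{conj} as stated, and we do not claim
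that the factor or the shift can be removed. Also, the proof of
Theorem~\ref{thm:factor} depends on orientability in an essential way. We leave
two questions.

\begin{problem}
What is the infimum of the constants that can replace $10$ in
Theorem~\ref{thm:factor}?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:factor} hold, with some constant, for nonorientable
crossing sequences?
\end{problem}

As in \cite{DMS}, it is convenient to work with graphs that carry extra
structure. A \emph{special graph} is a multigraph in which each edge $e$ has a
\emph{weight} $w(e)\in\{1,2,\dots\}\cup\{\infty\}$, and some vertices of degree
at least three are declared \emph{rigid}. Each rigid vertex comes with a cyclic
order of the edge-ends at it, and a drawing must show this order in one of the
two directions around the vertex. Loops are allowed only at rigid vertices. A
crossing of $e$ with $f$ costs $w(e)w(f)$, and $cr_\Sigma$ is the least total
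cost of a drawing on $\Sigma$. Edges of weight $\infty$ are called
\emph{thick}. They are not crossed in any drawing of finite cost.

\begin{lemma}\label{lem:gadget}
For every special graph $G$ and all positive integers $B$ and $\gamma$, there
is a simple graph $G'$ such that
$\min\{cr_\Sigma(G'),B\}=\min\{cr_\Sigma(G),B\}$ for every closed surface
$\Sigma$ of Euler genus at most $\gamma$.
\end{lemma}

We can now describe the graphs behind Theorem~\ref{thm:factor}. Let $n\ge1$ and
$1\le m\le 2n+1$, and let $c_1,\dots,c_m$ be positive integers. The
\emph{lantern} $L(n;c_1,\dots,c_m)$ has two rigid vertices $x$ and $y$, joined
by $2n+2$ internally disjoint thick paths $P_i=x\,u_i\,v_i\,y$
($0\le i\le 2n+1$). For $1\le i\le m$ it also has an edge $e_i=xv_i$ of weight
$c_i$ and an edge $f_i=yu_i$ of weight~$1$. We call $\{e_i,f_i\}$ the
\emph{$i$th pair}. The cyclic orders are
$$
 (P_0,e_1,P_1,e_2,P_2,\dots)\ \text{ at } x,\qquad
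 (P_0,f_1,P_1,f_2,P_2,\dots)\ \text{ at } y,
$$
where $e_i$ and $f_i$ are omitted for $i>m$. In the \emph{standard drawing} in
the plane, $x$ is at the bottom, $y$ is at the top, and the paths
$P_0,\dots,P_{2n+1}$ appear from left to right. The edges $e_i$ and $f_i$ both
lie between $P_{i-1}$ and $P_i$, where they cross once.

On an orientable surface a lantern has two states. Either $x$ and $y$ are
oriented as in the standard drawing, and then every pair needs a crossing or a
handle of its own. Or one of $x,y$ is reflected, and then all crossings
disappear at once, but the thick paths need $n$ handles. So $n-1$ handles can
repair fewer than half of $2n+1$ pairs, while $n$ handles repair them all. The
idea of letting a late handle unlock a global change of the drawing comes from
the hamburger graphs of \cite{DMS}. Lanterns make it work for any number of
handles.

Lemma~\ref{lem:gadget} is proved in Section~\ref{sec:gadgets}, and
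Theorem~\ref{thm:factor} in Section~\ref{sec:lanterns}.
Theorem~\ref{thm:shift} needs a different construction, which is given in
Section~\ref{sec:bouquets}.

\section{Gadgets}\label{sec:gadgets}

The replacements used for Lemma~\ref{lem:gadget} are well known; see
\cite{ABS,DMS,PSS}. We give a proof because we need them on all surfaces, and
for special graphs that may have no drawing of finite cost in the plane.

If $M$ is a compact connected surface with $b$ boundary circles, its
\emph{Euler genus} is $\eg(M)=2-\chi(M)-b$. This number is also the rank of the
intersection form on $H_1(M;\Ftwo)$. Curves in disjoint subsurfaces do not
meet, so pairwise disjoint compact connected subsurfaces $M_1,\dots,M_r$ of
$\Sigma$ satisfy
\begin{equation}\label{eq:add}
   \eg(M_1)+\dots+\eg(M_r)\le\eg(\Sigma).
\end{equation}
For a connected graph $K$ embedded in $\Sigma$, let $N(K)$ be a thin regular
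neighbourhood of $K$, made of a disc for each vertex and a band for each edge.
See \cite{MT} for background on embeddings.

\subsection*{Rigid vertices}

Let $v$ be a rigid vertex of degree $d$. Replace it by a cylindrical grid of
thick edges, consisting of cycles $R_1,\dots,R_{2\gamma+2}$ of length $d$ and
$d$ radial paths. Attach the edge-ends formerly at $v$ to the $d$ vertices of
the last cycle, in the prescribed order. We claim that $cr_\Sigma$ does not
change if $\eg(\Sigma)\le\gamma$. It does not increase, since the grid can be
drawn in a small disc around $v$.

Conversely, take a drawing of the new graph with finite cost. No edge of the
grid is crossed. The $\gamma+1$ prisms induced by $R_{2j-1}\cup R_{2j}$ are
disjoint, so by (\ref{eq:add}) one of them has a neighbourhood of Euler genus
zero. A prism is $3$-connected, and hence has a unique embedding in the sphere
by Whitney's theorem. Therefore the $d$ edges from $R_{2j-1}$ to $R_{2j}$ all
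leave $R_{2j-1}$ on the same side, in their natural cyclic order. Erase the
grid, except for a spanning path of $R_{2j-1}$ and the radial paths from
$R_{2j-1}$ to the last cycle. Shrinking the spanning path to a point restores
$v$ with its prescribed order, and creates no crossing. This proves the claim.

Treating the rigid vertices one at a time, we reach a loopless special graph
without rigid vertices.

\subsection*{Weights and thick edges}

Give every thick edge the weight $B$. The drawings of cost less than $B$ are
the same before and after this change, and so are their costs. Now replace each
edge $e$ by $w(e)$ internally disjoint paths of length two. The result is a
simple graph $G'$.

A drawing of the weighted graph gives a drawing of $G'$ in which the number of
crossings equals the cost: draw the paths side by side. Conversely, in a
drawing of $G'$ choose one path for each edge, uniformly and independently at
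random. A crossing between paths belonging to distinct edges $e,f$ survives
with probability $1/(w(e)w(f))$, and then costs $w(e)w(f)$. Self-crossings of a
chosen path are removed by shortcutting. So some choice has cost at most the
number of crossings we started with. This proves Lemma~\ref{lem:gadget}.

\section{Lanterns}\label{sec:lanterns}

In this section we compute the crossing sequence of every disjoint union of
lanterns, and deduce Theorem~\ref{thm:factor}. Define the \emph{profile}
$\varphi$ of $L(n;c_1,\dots,c_m)$ as follows. For $0\le t<n$, let $\varphi(t)$
be the sum of the numbers that remain when the $t$ largest of $c_1,\dots,c_m$
are discarded (zero if none remain). For $t\ge n$, let $\varphi(t)=0$.

Let $\Theta$ denote the union of the thick paths of a lantern. Call a drawing
of finite cost on an orientable surface \emph{straight} if the two cyclic
orders listed in the introduction run in opposite directions, as they do in the
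standard drawing. Otherwise call it \emph{reversed}. In a straight drawing,
$N(\Theta)$ has genus zero. In a reversed drawing, a boundary circle of
$N(\Theta)$ runs along $P_i,P_{i+1},P_{i+2},\dots$, alternately from $x$ to $y$
and back. As the number of paths is even, there are exactly two such circles,
and Euler's formula shows that $N(\Theta)$ has genus~$n$.

\begin{lemma}\label{lem:upper}
A lantern with profile $\varphi$ has a drawing on $\Sor_t$ of cost at most
$\varphi(t)$.
\end{lemma}

\begin{proof}
If $t<n$, take the standard drawing and use the handles to remove the most
expensive crossings. If $t\ge n$, embed $\Theta$ in $\Sor_t$ in the reversed
way. The ends of $e_i$ at $x$ and of $f_i$ at $y$ are next to $P_i$, and they
now lie on opposite sides of it. So $e_i$ and $f_i$ can be drawn close to
$P_i$, one on each side, without any crossing.
\end{proof}

\begin{lemma}\label{lem:lanterns}
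Let $G$ be the disjoint union of lanterns $L_1,\dots,L_r$ with profiles
$\varphi_1,\dots,\varphi_r$. Then
$$
 cr_h(G)=\min\Bigl\{\,\sum_{j=1}^r\varphi_j(h_j)\ :\ h_j\ge0,\
 \sum_{j=1}^r h_j\le h\Bigr\}.
$$
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:upper} by taking connected sums.
For the lower bound, consider a drawing of $G$ on $\Sor_h$ with finite cost.
Edges of different lanterns may cross in it.

Charge each crossing that involves an $e$-edge to one of the $e$-edges
involved. Call a pair \emph{paid} if its $e$-edge is charged at least once. The
cost of the drawing is at least the total weight of the $e$-edges of the paid
pairs. Delete all paid pairs. Every remaining crossing is then between two
$f$-edges.

If $L_j$ is reversed, let $h_j$ be its parameter $n$. If $L_j$ is straight, let
$h_j$ be its number of unpaid pairs. In both cases the paid $e$-edges of $L_j$
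have total weight at least $\varphi_j(h_j)$. It remains to prove that
$\sum_j h_j\le h$. We write $\alpha\cdot\beta$ for the intersection number
modulo two.

\medskip\noindent{\bf Claim:} What is left of $L_j$ carries $h_j$ pairs of
homology classes $(\alpha_i,\beta_i)$ such that each $\alpha_i$ is carried by
uncrossed edges, $\alpha_i\cdot\alpha_l=0$ for all $i,l$, and
$\alpha_i\cdot\beta_l=1$ exactly when $i=l$.

\medskip
If $L_j$ is reversed, then $N(\Theta)$ has genus $h_j$, and we take the classes
of its standard handle curves.

Suppose that $L_j$ is straight. Name the two sides of each $P_i$ left and
right, as in the standard drawing. Then $e_i$ leaves $x$, and $f_i$ leaves $y$,
immediately to the left of $P_i$. At its other end, each of these edges may
\emph{arrive} at $P_i$ from either side. For an unpaid pair $i$, consider the
cycles
$$
  Z_i=P_0\cup P_i,\qquad A_i=x\,u_i\,v_i+e_i,\qquad B_i=u_i\,v_i\,y+f_i .
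$$
Since $N(\Theta)$ has genus zero, $Z_i\cdot Z_l=0$ for all $i,l$. Push the
thick part of $A_i$ slightly to the left of $P_i$. The resulting curve crosses
$P_i$ once if $e_i$ arrives from the right, and otherwise misses it. It misses
all other thick paths. Since $e_i$ is uncrossed, it also misses the edges of
all other pairs. The same operation applied to $B_i$ gives a curve that crosses
$P_i$ once if $f_i$ arrives from the right, and otherwise misses $\Theta$; in
the first case it has no other point in $\Theta$. Hence:
\begin{itemize}
\item for $l\ne i$ we have
  $A_i\cdot Z_l=B_i\cdot Z_l=A_i\cdot A_l=A_i\cdot B_l=0$;
\item $A_i\cdot Z_i=1$ if $e_i$ arrives from the right, and $B_i\cdot Z_i=1$
  if $f_i$ does;
\item if both arrive from the left, then $A_i\cdot B_i=1$, because the pushed
  copy of $A_i$ meets $B_i$ only where it crosses $f_i$ near $u_i$.
\end{itemize}
Now let $(\alpha_i,\beta_i)$ be $(Z_i,A_i)$ if $e_i$ arrives from the right. If
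$e_i$ arrives from the left and $f_i$ from the right, let it be $(Z_i,B_i)$. If
both arrive from the left, let it be $(A_i,B_i)$. Every class has
self-intersection zero on an orientable surface, so the Claim follows.

\medskip
Distinct lanterns are vertex-disjoint, and the $\alpha$'s use only uncrossed
edges. So each $\alpha$ is orthogonal to all classes chosen in other lanterns.
It follows that the $\sum_j h_j$ classes $\alpha$ are linearly independent and
pairwise orthogonal. The intersection form on $H_1(\Sor_h;\Ftwo)$ is
nondegenerate and the space has dimension $2h$, so $\sum_j h_j\le h$.
\end{proof}

A single lantern already realizes nonconvex sequences of every length exactly.
An example is $(2g+1,2g,\dots,g+2,0)$.

\begin{corollary}
Let $g\ge2$ and $a_0>\dots>a_g=0$. If $d_1\ge\dots\ge d_{g-1}$ and
$d_g\le(g+2)d_{g-1}$, then $(a_0,\dots,a_g)$ is the orientable crossing
sequence of a simple graph.
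\end{corollary}

\begin{proof}
Write $d_g$ as a sum of at most $g+2$ positive integers, none exceeding
$d_{g-1}$. Take the lantern with $n=g$ whose weights are these integers
together with $d_1,\dots,d_{g-1}$. Its profile is $\varphi(i)=a_i$. Apply
Lemmas \ref{lem:lanterns} and~\ref{lem:gadget}.
\end{proof}

For a general sequence, we use one lantern each time the sequence halves.

\begin{proofof}{Theorem \ref{thm:factor}}
We may assume $g\ge1$. Define $0=g_0<g_1<\dots<g_r=g$ as follows. If
$g_{j-1}<g$, put $M_j=a_{g_{j-1}}$, let $g_j$ be the least index with
$a_{g_j}\le M_j/2$, and put $n_j=g_j-g_{j-1}$. Then $M_{j+1}\le M_j/2$, and
\begin{equation}\label{eq:block}
   M_j/2<a_i\le M_j\qquad\text{for } g_{j-1}\le i<g_j .
\end{equation}
Since the sequence is strictly decreasing, $a_{g_j-1}\le M_j-(n_j-1)$. Together
with (\ref{eq:block}), this gives $n_j-1<M_j/2$.

Let $q_j=\lceil M_j/(n_j+2)\rceil$, and write $M_j$ as a sum of at most $n_j+2$
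positive integers, none exceeding $q_j$. Let $L_j$ be the lantern with
parameter $n_j$ whose weights are these integers together with $n_j-1$ copies
of $q_j$. There are at most $2n_j+1$ weights, as required. The profile of $L_j$
is nonincreasing and satisfies
$$
 \varphi_j(n_j-1)=M_j,\qquad
 \varphi_j(0)=M_j+(n_j-1)q_j\le 2M_j+(n_j-1)<\tfrac52M_j .
$$

Let $G$ be the disjoint union of $L_1,\dots,L_r$. As $\sum_j n_j=g$,
Lemma~\ref{lem:lanterns} gives $cr_g(G)=0$. Now let $g_{j-1}\le i<g_j$. If
$h_1+\dots+h_r\le i$, then $h_l\le n_l-1$ for some $l\le j$, and so
$\varphi_l(h_l)\ge M_l\ge M_j\ge a_i$. Thus $cr_i(G)\ge a_i$. On the other
hand, taking $h_l=n_l$ for $l<j$ and $h_l=0$ for $l\ge j$ gives
$$
  cr_i(G)\le\sum_{l\ge j}\varphi_l(0)<\tfrac52\sum_{l\ge j}M_l\le5M_j<10a_i .
$$
Lemma~\ref{lem:gadget}, with $B=10a_0$ and $\gamma=2g$, turns $G$ into a simple
graph with the same values $cr_0,\dots,cr_g$.
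\end{proofof}

\section{Bouquets}\label{sec:bouquets}

We now prove Theorem~\ref{thm:shift}, by showing that the end of a crossing
sequence can encode a vertex cover problem. Thomassen \cite{Tho} encoded
independent sets in the genus of a graph. The device of joining an apex to
vertices that must be covered by faces is taken from Mohar \cite{Moh}. Here we
need exact counts of both crossings and genus, on surfaces of both kinds.

Let $H$ be a connected loopless graph with at least one edge, and let $c$
assign a nonnegative integer to each of its vertices. Let $\tau(H)$ be the
minimum size of a vertex cover. For $t\ge\tau(H)$, put
$$
  \mu(t)=\min\Bigl\{\sum_{v\notin W}c(v)\ :\ W\text{ is a vertex cover of }H,\
  |W|\le t\Bigr\}.
$$

\begin{theorem}\label{thm:cover}
There are a special graph $G$ and integers
$0\le\kappa,\tilde\kappa\le4|E(H)|+|V(H)|+4$ such that
$cr_{\kappa+t}(G)=\ncr_{\tilde\kappa+t}(G)=\mu(t)$ for all $t\ge\tau(H)$.
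\end{theorem}

The construction uses the following known result.

\begin{lemma}[Jungerman \cite{Jun}, Xuong \cite{Xuo}]\label{lem:xuong}
Suppose that a connected graph has a spanning tree such that, when the edges of
the tree are deleted, every component has an even number of edges. Then the
graph has a cellular embedding with one face in an orientable surface.
\end{lemma}

Form $\hat H$ from $H$ by replacing each edge $e=uv$ with a path
$u\,p_e\,q_e\,v$, and attaching a pendant vertex $v'$ to each vertex $v$ of $H$
with $c(v)>0$. Duplicating an edge of $H$ changes the parity of $|E(\hat H)|$
and does not affect vertex covers. So we may assume that $|E(\hat H)|=2\gamma$
is even. Let $m$ be the number of edges of $H$ after this adjustment, and put
$$
   \kappa=\gamma+m,\qquad \tilde\kappa=2\gamma+m .
$$
These numbers obey the stated bound, since $2\gamma\le3m+|V(H)|$.

Let $Q$ be $\hat H$ together with a new vertex $o$ adjacent to all others. By
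Lemma~\ref{lem:xuong}, applied to the star at $o$, the graph $Q$ has a one-face
orientable embedding. By Euler's formula the surface is $\Sor_\gamma$. The dual
graph $K$ is a \emph{bouquet}: it has a single vertex $x$, and a loop $\ell_e$
for each $e\in E(Q)$. We name the faces of $K$ by the vertices of $Q$, so that
$\ell_{ab}$ lies between the distinct faces $a$ and $b$. A \emph{corner} is a
sector at $x$ between two consecutive edge-ends. Each corner belongs to one
face.

The special graph $G$ is obtained from $K$ as follows.
\begin{itemize}
\item Add a vertex $z$. For each $e\in E(\hat H)$, subdivide $\ell_e$ by a
  vertex $y_e$ and add the edge $zy_e$, called the \emph{link} of $e$.
\item For each corner of the face $o$, add an edge $zx$ whose end at $x$ is
  placed in that corner. These edges are the \emph{anchors}. Make $x$ rigid,
  with the resulting cyclic order.
\item For each $v$ with $c(v)>0$, give weight $c(v)$ to the loop $\ell_{ov'}$,
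  called the \emph{gate} of $v$, and weight $1$ to the link of $vv'$. All other
  edges are thick.
\end{itemize}

The idea is that $z$ can get access to a face of $K$ at the price of one handle
or one crosscap. The thick links force these faces to include a vertex cover of
$H$. If $v$ is left out, the link of $vv'$ can cross the gate of $v$ instead.

\begin{lemma}\label{lem:cover-upper}
For $t\ge\tau(H)$, both $cr_{\kappa+t}(G)$ and $\ncr_{\tilde\kappa+t}(G)$ are
at most $\mu(t)$.
\end{lemma}

\begin{proof}
Let $W$ attain $\mu(t)$. For each edge $e$ of $H$, add to $W$ one of $p_e,q_e$,
chosen so that all three edges of the path replacing $e$ are covered. The
resulting set $O$ is nonempty and has $|W|+m$ elements.

In the orientable case, join each face in $O$ to the face $o$ by a tube. In the
nonorientable case, give a half-twist to the band of $\ell_{ow}$ for each
$w\in O$ in turn, and cap the boundary circles with discs. Each twist is
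applied to a band whose sides lie on different circles, so it merges these two
circles and raises the Euler genus by one. We get an embedding of $K$ in
$\Sor_{\gamma+|O|}$ or in $\Non_{2\gamma+|O|}$, respectively. In both, the
faces in $O\cup\{o\}$ have become a single region $R$, and the other faces are
unchanged.

Put $z$ in $R$. It can be joined to any finite set of boundary points of $R$ by
internally disjoint arcs. Indeed, the arcs can be added one at a time, because
every piece into which they cut $R$ is incident with $z$. In this way we draw
the anchors, and the links of all edges of $\hat H$ with an end in $O$. The
remaining links are those of the edges $vv'$ with $v\notin W$. We lead each of
them within $R$ to the gate of $v$, across the gate, and through the face $v'$
to $y_{vv'}$. The total cost is $\mu(t)$. Finally, add $t-|W|$ unused handles
or crosscaps.
\end{proof}

The converse takes more care on nonorientable surfaces, where any loop of $K$
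may be drawn as a one-sided curve.

\begin{lemma}\label{lem:cover-lower}
Let $t\ge\tau(H)$, and let $\Sigma$ be $\Sor_{\kappa+t}$ or
$\Non_{\tilde\kappa+t}$. Every drawing of $G$ on $\Sigma$ costs at least
$\mu(t)$.
\end{lemma}

\begin{proof}
Assume that the cost is finite. Charge each crossing that involves a gate to
one of the gates involved. Let $U$ be the set of vertices whose gates are
charged. The cost is at least $\sum_{v\in U}c(v)$. For each $v\in U$, delete
the gate of $v$ and the link of $vv'$. All remaining crossings are between
links. In particular, the remaining part $K'$ of $K$ is embedded in $\Sigma$
and is not crossed by anything.

By the \emph{faces} of $K'$ we shall always mean those of its original
embedding in $\Sor_\gamma$. That embedding is still cellular, since deleting
the gate of $v$ merely merges the face $v'$ into $o$. The faces are $o$ and the
vertices of $\hat H'=\hat H-\{v':v\in U\}$. Let $F$ be their number, and let
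$Q'$ be the dual graph, so that $Q'-o=\hat H'$. Each corner of a face $v'$ lies
next to an end of the gate of $v$, with a corner of $o$ on the other side.
Therefore every corner of the enlarged face $o$ still contains an anchor.

Let $N=N(K')$ be taken in $\Sigma$. Since $x$ is rigid, $N$ arises from the
neighbourhood of $K'$ in $\Sor_\gamma$ by twisting some of the bands. Let
$T\subseteq E(Q')$ index the twisted bands. If $\Sigma$ is orientable, then
$T=\emptyset$. Each corner lies on one boundary circle of $N$. A side of an
untwisted band joins two corners of the same face, whereas each side of a
twisted band $\ell_{ab}$ joins a corner of $a$ to a corner of $b$. So the
corners on any one circle belong to a single component of the graph
$(V(Q'),T)$. We say that the circle \emph{belongs} to that component.

Let $R$ be the closure of the component of $\Sigma\setminus N$ that contains
$z$. Call a boundary circle of $N$ \emph{exposed} if it lies in $R$, and
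\emph{hidden} otherwise. Let $b\ge1$ and $h$ be the numbers of exposed and
hidden circles. Twisting does not change the Euler characteristic, so
$\eg(N)=2\gamma+F-b-h$. The surfaces $N$ and $R$ are glued along $b$ circles.
Hence $\eg(N\cup R)=\eg(N)+\eg(R)+2(b-1)$, and (\ref{eq:add}) gives
\begin{equation}\label{eq:euler}
   \eg(\Sigma)\ge2\gamma+F-h+b-2 .
\end{equation}

Call a component of $(V(Q'),T)$ \emph{exposed} if an exposed circle belongs to
it. Let $O$ be the set of faces other than $o$ in exposed components. Because
of the anchors, all corners of $o$ lie on exposed circles. For
$e\in E(\hat H')$, the link of $e$ shows that one side of the band $\ell_e$
lies on an exposed circle. Thus $O$ is a vertex cover of $\hat H'$. Let
$\lambda$ be the number of edges $e=uv$ of $H$ for which
$u,p_e,q_e,v$ all lie in~$O$.

\medskip\noindent{\bf Claim:} $|O|-\lambda\le m+t$.

\medskip
If $\Sigma$ is orientable, the circles correspond to the faces, so $b=|O|+1$
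and $F-h=b$. Then (\ref{eq:euler}) reads $2(\gamma+m+t)\ge2\gamma+2|O|$, which
implies the Claim.

Suppose that $\Sigma$ is nonorientable. Let $Z$ be a component of $(V(Q'),T)$,
and let $h(Z)$ be the number of hidden circles belonging to it. Follow one such
circle $C$ and record the faces of its corners. As $C$ contains no corner of
$o$, we obtain a closed walk in $Z-o$. The edges that this walk uses an odd
number of times form an element $\partial C$ of the cycle space of $Z-o$ over
$\Ftwo$.

Suppose that $\mathcal C$ is a nonempty set of hidden circles belonging to $Z$,
with $\sum_{C\in\mathcal C}\partial C=0$. Then every twisted band has both of
its sides, or neither, on circles in $\mathcal C$. Consider two corners that
are consecutive around a face. They are either joined by a side of an untwisted
band, or lie on the two sides of a twisted band. In both cases, both or neither
of them lie on circles in $\mathcal C$. So each face has all or none of its
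corners on these circles. The alternative is the same for the two ends of an
edge in $T$, and $Z$ is connected. We conclude that $\mathcal C$ consists of
all circles belonging to $Z$, and in particular that $Z$ is not exposed.

Thus the vectors $\partial C$ are independent if $Z$ is exposed, and satisfy at
most one nontrivial relation otherwise. Let $\lambda(Z)$ be the number of paths
$u\,p_e\,q_e\,v$ that are subgraphs of $Z$. Deleting their middle edges turns
$Z-o$ into a forest, so the cycle space of $Z-o$ has dimension at most
$\lambda(Z)$. It follows that $h(Z)\le\lambda(Z)$ if $Z$ is exposed. Otherwise
$h(Z)\le\lambda(Z)+1\le|V(Z)|$, since each of these paths has two inner
vertices of its own. Summing over all components, we get
$$
  F-h=\sum_Z\bigl(|V(Z)|-h(Z)\bigr)\ge|O|+1-\lambda .
$$
Since $b\ge1$, inequality (\ref{eq:euler}) now gives
$2\gamma+m+t\ge2\gamma+|O|-\lambda$. This proves the Claim.

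\medskip
Let $W_1$ be the set of vertices $v$ of $H$ with $v\in O$ or $v'\in O$. Let
$W_2$ contain one end of each edge of $H$ that has no end in $O$. Then
$W=W_1\cup W_2$ is a vertex cover of $H$. For every edge $e$ of $H$, the set
$O$ contains at least one of $p_e,q_e$. It contains both if $e$ has no end in
$O$, and also if $e$ is counted by $\lambda$. These two cases exclude each
other. Hence $|O|\ge|W_1|+m+|W_2|+\lambda$, and the Claim yields $|W|\le t$.

Finally, let $v\notin W$ with $c(v)>0$. Neither $v$ nor $v'$ is in $O$, so
$vv'$ is not an edge of $\hat H'$. This means that $v\in U$. The cost of the
drawing is therefore at least $\sum_{v\notin W}c(v)\ge\mu(t)$.
\end{proof}

Lemmas \ref{lem:cover-upper} and \ref{lem:cover-lower} prove
Theorem~\ref{thm:cover}. It remains to choose $H$ and $c$.

\begin{proofof}{Theorem \ref{thm:shift}}
Let $n=s+\lceil a_0/\delta\rceil$. Let $H$ be the complete multipartite graph
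with parts $V_0,\dots,V_s$, where $|V_j|=n-j$, and let $\nu=|V(H)|$. Then
$\tau(H)=\nu-n$. Since $\delta|V_j|\ge a_0$, we can choose weights
$c(v)\in\{0,1,\dots,\delta\}$ whose sum over $V_j$ is $a_j$ for each $j$.

Let $0\le i\le s$. The number $\mu(\nu-n+i)$ is the least weight of an
independent set with at least $n-i$ vertices. Such a set lies in one part
$V_j$, where $j\le i$, and omits at most $i-j$ vertices of that part. Its
weight is therefore at least $a_j-(i-j)\delta\ge a_i$. The set $V_i$ has weight
exactly $a_i$, so $\mu(\nu-n+i)=a_i$.

Apply Theorem~\ref{thm:cover}, and put $k=\kappa+\nu-n$ and
$\tilde k=\tilde\kappa+\nu-n$. We obtain a special graph with
$cr_{k+i}=\ncr_{\tilde k+i}=a_i$ for $0\le i\le s$. Lemma~\ref{lem:gadget},
with $B=a_0+1$ and with the Euler genus bounded by
$\max\{2(k+s),\tilde k+s\}$, gives a simple graph with the same values. Since
$s\le a_0/\delta$, we have $\nu\le(s+1)n=O(s\,a_0/\delta)$. Both $k$ and
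$\tilde k$ are $O(\nu^2)$, which is the stated bound.
\end{proofof}

\end{document}
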